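\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\bx}{\mathbf{x}}

\title{\large\bf A SHORT PROOF OF DETERMINANTAL CORRELATIONS FOR PUSH-BLOCK DYNAMICS IN INHOMOGENEOUS SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Assiotis's theorem that push-block dynamics with space dependent rates, started from the densely packed array, have determinantal correlations with an explicit double contour integral kernel. The law of the array is checked directly against the forward equation. We then show that its generating function and the Fredholm determinant of the kernel are multi-affine polynomials with the same zeros: both vanish exactly when a first order recursion has a non-zero solution. No intertwining relations, Eynard--Mehta theorem or biorthogonalization are needed.
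\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Informal introduction}

Push-block dynamics on interlacing arrays, studied by Borodin and Ferrari \cite{BF} and by Warren and Windridge \cite{WW}, are among the basic exactly solvable models of random surface growth. Assiotis \cite{A19} discovered that they remain solvable when the jump rate of a particle is an arbitrary function of its position, bounded away from zero and infinity. Starting from the densely packed array, the particles form a determinantal point process with an explicit kernel at each fixed time. The two edges of the array are inhomogeneous versions of the zero range process and of PushTASEP; the latter was treated independently by Petrov \cite{P19}. For later developments see \cite{A23,AF}.

The proof in \cite{A19} has two parts. The first finds the law of the array. It uses a block determinant formula for the transition kernel of two consecutive levels, coalescing chains, intertwinings of Doob transformed Karlin--McGregor semigroups, and the Rogers--Pitman theory of Markov functions. The second applies a version of the Eynard--Mehta theorem \cite{EM,BR,BFPS} and solves the resulting biorthogonalization problem. The more general framework of \cite{A23} also goes through intertwinings and two-level couplings.

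Our purpose is to prove the same theorem with none of these tools. We use only the Kolmogorov forward equation, Cauchy's formula and elementary properties of determinants. The other results of \cite{A19}, such as the Markov property of a single level, are not needed and are not reproved.

\subsection{Background and main result}

Let $\mathbb{Z}_+=\{0,1,2,\dots\}$ and $\mathbb{W}^n=\{x\in\mathbb{Z}_+^n:x_1<\dots<x_n\}$. For $y\in\mathbb{W}^{n-1}$ and $x\in\mathbb{W}^n$, the notation $y\prec x$ means that $x_i\le y_i<x_{i+1}$ for $1\le i<n$. Let $\GT_N$ be the set of patterns $\bx=(x^1\prec\dots\prec x^N)$ with $x^n\in\mathbb{W}^n$. The particle with label $(n,i)$ lies on level $n$ at position $x^n_i$, and we say that it occupies the site $(n,x_i^n)$. Throughout, we fix rates satisfying
\begin{equation}\label{rates}
0<\lambda(x)\le M<\infty,\qquad x\in\mathbb{Z}_+.
\end{equation}

\begin{defn}\textsf{Push-block dynamics}.
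The particle $(n,i)$ attempts a unit jump to the right at rate $\lambda(x_i^n)$, independently of the others.
\begin{itemize}
\item (\textsf{Blocking}) If $i<n$ and $x_i^n=x_i^{n-1}$, nothing happens.
\item (\textsf{Pushing}) Otherwise the particles $(n+k,i+k)$, $0\le k\le r$, all move one step to the right. Here $r$ is maximal such that $x_{i+k}^{n+k}=x_i^n+k$ for $0\le k\le r$.
\end{itemize}
We start from the densely packed array, $x_i^n=i-1$.
\end{defn}

For every $N$, the first $N$ levels form a Markov chain $\mathsf{X}_N(t)$ on $\GT_N$ with bounded rates. These chains are consistent in $N$, so the occupied sites at time $t$ form a point process on $\mathbb{N}\times\mathbb{Z}_+$, with law $\mathsf{P}^t_\infty$. Put
\[
p_x(w)=\prod_{k=0}^{x-1}\frac{\lambda(k)-w}{\lambda(k)},\qquad \psi_x(w)=\prod_{k=0}^{x}\frac{\lambda(k)}{\lambda(k)-w},
\]
so that $p_0=\psi_{-1}=1$. Let $\mathsf{C}_\lambda$ be a positively oriented contour surrounding $0$ and all the $\lambda(x)$, and let $\mathsf{C}_0$ be a small positively oriented circle about $0$.

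\begin{thm}[Assiotis \cite{A19}]\label{main}
For $t\ge0$ and distinct sites $z_1,\dots,z_k\in\mathbb{N}\times\mathbb{Z}_+$,
\[
\mathsf{P}^t_\infty(z_1,\dots,z_k\text{ are all occupied})=\det\left[\mathsf{K}_t(z_i,z_j)\right]_{i,j=1}^k,
\]
where
\begin{align*}
\mathsf{K}_t(m,x;n,y)={}&\frac{\mathbf{1}(m<n)}{\lambda(x)}\frac{1}{2\pi\ii}\oint_{\mathsf{C}_\lambda}\psi_x(w)\frac{p_y(w)}{w^{n-m}}\,dw\\
&-\frac{1}{\lambda(x)}\frac{1}{(2\pi\ii)^2}\oint_{\mathsf{C}_\lambda}dw\oint_{\mathsf{C}_0}du\,\psi_x(w)p_y(u)e^{-t(w-u)}\frac{w^{m-n}}{u^n}\,\frac{w^n-u^n}{w-u}.
\end{align*}
\end{thm}

\begin{rmk}
The statement in \cite{A19} also assumes that $\inf_x\lambda(x)>0$. We do not use this.
\end{rmk}

\subsection{Intermediate results and strategy of proof}

In Section \ref{sec2} we verify the formula of \cite{A19} for the law of $\mathsf{X}_N(t)$, treating all levels at once. In the forward equation, the gain and loss terms cancel except for those attached to the top level. We label a transition into a given pattern by the highest particle that moves. This bookkeeping is that of Corwin and Toninelli \cite{CT}, who used it to prove stationarity on the torus; see also \cite{T}. A related check of generators, for two consecutive levels, appears in \cite{WW}. Here the space dependent rates enter only through a telescoping product.

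In Section \ref{sec3} we compute the correlations from their generating function, in the spirit of Tracy and Widom \cite{TW}. The kernel turns out to be the Green's function of the recursion $F_n-wF_{n-1}=h_n$ for entire functions, with a boundary condition at level $N$. This is a transformed version of the familiar link between such kernels and inverse Kasteleyn matrices \cite{K,P14}; compare the linear relations in \cite{BS}. The step that replaces the Eynard--Mehta theorem and the biorthogonalization is a comparison of zero sets. The elementary fact behind it, Lemma \ref{zeros}, is surely well known, but we have not seen it used for this purpose.

The works cited above are sources of ideas only. None of their results is assumed.

\section{Inhomogeneous space push-block dynamics}\label{sec2}

\subsection{One dimensional identities}

For an entire function $F$, scalar or vector valued, and $x\in\mathbb{Z}_+$, define
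\[
F[x]=-\frac{1}{\lambda(x)}\frac{1}{2\pi\ii}\oint_{\mathsf{C}_\lambda}\psi_x(w)F(w)\,dw.
\]
These are the coefficients of $F$ in the Newton interpolation basis $(p_x)$. The same integrals, and versions of the following identities, are used in \cite{A19,A23}.

\begin{lem}\label{newton}
Let $F$ and $H$ be entire and let $x,y\in\mathbb{Z}_+$.
\begin{enumerate}
\item[(a)] $p_y[x]=\mathbf{1}(x=y)$.
\item[(b)] $(wF)[x]=\lambda(x)F[x]-\lambda(x-1)F[x-1]$, where the last term is absent if $x=0$.
\item[(c)] If $F=v+wH$ with $v$ constant, then
\[
\sum_{x=0}^{y}F[x]=v+\lambda(y)H[y],\qquad \sum_{x=0}^{\infty}F[x]=v.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $-\psi_xp_y/\lambda(x)$ is a polynomial if $y>x$, is $O(w^{-2})$ at infinity if $y<x$, and equals $1/(w-\lambda(x))$ if $y=x$.

(b) Use $w\psi_x/\lambda(x)=\psi_x-\psi_{x-1}$. For $x=0$ the last term contributes $\oint F=0$.

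(c) Since $v=vp_0$, the first identity follows by summing (a) and (b). On the circle $|w|=3M$ we have $|\psi_x|\le2^{-x-1}$. Hence $\lambda(y)H[y]=O(2^{-y})$, which gives the second identity.
\end{proof}

\subsection{The law of the array}

Fix $N$ and consider the column vector of entire functions
\[
\mathbf{E}_t(w)=e^{-tw}\big(p_0(w),\dots,p_{N-1}(w)\big)^{\mathsf{T}}.
\]

\begin{prop}\label{law}
There is a constant $c>0$ such that, for all $t\ge0$ and $\bx\in\GT_N$,
\begin{equation}\label{lawformula}
\mathbb{P}(\mathsf{X}_N(t)=\bx)=c\,\det\big(\mathbf{E}_t[x_1^N],\dots,\mathbf{E}_t[x_N^N]\big)\prod_{n<N}\prod_{i\le n}\frac{1}{\lambda(x_i^n)}.
\end{equation}
\end{prop}

\begin{proof}
Put $\mathbf{a}_t(x)=\lambda(x)\mathbf{E}_t[x]$ and $\mathbf{a}_t(-1)=0$. The right side of \eqref{lawformula} is $c\mu_t(\bx)$, where
\[
\mu_t(\bx)=\frac{D_t(x^N)}{W(\bx)},\quad D_t(x)=\det\big(\mathbf{a}_t(x_1),\dots,\mathbf{a}_t(x_N)\big),\quad W(\bx)=\prod_{n\le N}\prod_{i\le n}\lambda(x_i^n).
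\]
Since $\partial_t\mathbf{E}_t=-w\mathbf{E}_t$, Lemma \ref{newton}(b) gives $\partial_t\mathbf{a}_t(x)=\lambda(x)(\mathbf{a}_t(x-1)-\mathbf{a}_t(x))$. Therefore, writing $e_i$ for the unit vectors,
\begin{equation}\label{Deq}
\partial_tD_t(x)=\sum_{i=1}^N\lambda(x_i)\big(D_t(x-e_i)-D_t(x)\big),\qquad x\in\mathbb{W}^N.
\end{equation}

By Lemma \ref{newton}(a), $\mu_0(\bx)$ vanishes unless $x^N=(0,\dots,N-1)$. This top row forces $\bx$ to be densely packed, and there $\mu_0>0$. We choose $c$ so that \eqref{lawformula} holds at $t=0$. Every transition increases the sum of the coordinates, so the forward equations can be solved uniquely by induction on this sum. It thus suffices to show that $\mu_t$ satisfies them.

\emph{Transitions into $\bx$.} Call the highest particle moved by a transition its \emph{head}. Fix $(n,i)$ and put $b=x_i^n$. Let $r<i$ be maximal such that $x_{i-k}^{n-k}=b-k$ for $0\le k\le r$, and let $\bx'$ be the array obtained by decreasing these $r+1$ coordinates by one.

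A transition into $\bx$ with head $(n,i)$ must start from $\bx'$. Indeed, it moves a string of particles with consecutive positions, and undoing a shorter string would violate a strict interlacing inequality. Conversely, if $\bx'\in\GT_N$, a jump of $(n-r,i-r)$ leads from $\bx'$ to $\bx$. This jump has rate $\lambda(b-r-1)$. We claim that
\begin{equation}\label{criterion}
\bx'\in\GT_N\iff
\begin{cases}
x_i^{n+1}<x_i^n,&\text{if }n<N,\\
x^N-e_i\in\mathbb{W}^N,&\text{if }n=N.
\end{cases}
\end{equation}
Necessity is clear. For sufficiency, note that the strict interlacing inequalities hold in $\bx'$ by maximality of $r$. The condition in \eqref{criterion} takes care of the weak inequality and of non-negativity at the head. If $i>1$, it also implies $x_{i-1}^n\le b-2$. Hence, by strict interlacing in $\bx$,
\[
0\le x_{i-k}^{n-k+1}\le x_{i-1}^n-(k-1)\le b-k-1,\qquad 1\le k\le r.
\]
These are the remaining inequalities required of $\bx'$, so \eqref{criterion} holds.

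\emph{The forward equation.} The ratio $W(\bx)/W(\bx')$ telescopes to $\lambda(b)/\lambda(b-r-1)$. So when the transition with head $(n,i)$ exists, it contributes the gain term
\[
\lambda(b-r-1)\mu_t(\bx')=\frac{\lambda(x_i^n)}{W(\bx)}\times
\begin{cases}
D_t(x^N),&n<N,\\
D_t(x^N-e_i),&n=N.
\end{cases}
\]
For $n=N$ this expression also covers the case in which there is no transition, because $D_t(x^N-e_i)$ then has a zero or repeated column. Set
\[
R=\sum_{n<N}\sum_{i\le n}\lambda(x_i^n)\big(1-\mathbf{1}(x_i^{n+1}=x_i^n)\big).
\]
By \eqref{criterion}, the total gain is
\[
\frac{1}{W(\bx)}\Big(R\,D_t(x^N)+\sum_{i=1}^N\lambda(x_i^N)D_t(x^N-e_i)\Big).
\]
On the other hand, $(n+1,i)$ is blocked exactly when $x_i^{n+1}=x_i^n$, and its clock then has rate $\lambda(x_i^n)$. The total rate of leaving $\bx$ is therefore $R+\sum_i\lambda(x_i^N)$. The terms containing $R$ cancel in gain minus loss, and by \eqref{Deq} what remains is $\partial_t\mu_t(\bx)$.
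\end{proof}

\section{Determinantal structure and computation of the kernel}\label{sec3}

\subsection{A boundary value problem and determinantal correlations}

Fix $t\ge0$ and $A=\{z_1,\dots,z_k\}$, and take $N$ so large that $A$ lies in the first $N$ levels. For $g\in\mathbb{C}^A$, extended by zero outside $A$, define
\[
Z(g)=\mathbb{E}\prod_{z\text{ occupied at time }t}(1+g(z)),\qquad Q(g)=\det\big[\mathbf{1}(z=z')+g(z)\mathsf{K}_t(z,z')\big]_{z,z'\in A}.
\]
Both are \emph{multi-affine} polynomials, meaning that they have degree at most one in each variable. Both equal $1$ at $g=0$. Their coefficients of $\prod_{z\in A}g(z)$ are the two sides of the identity in Theorem \ref{main}. So it is enough to prove that $Z=Q$.

Let $\mathcal{V}$ be the space of functions $e^{-tw}q(w)$, with $q$ a polynomial of degree less than $N$. The components of $\mathbf{E}_t$ form a basis of $\mathcal{V}$. Given entire functions $h_1,\dots,h_N$, consider the following problem for entire functions $F=(F_0,\dots,F_N)$:
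\begin{equation}\label{bvp}
F_n-wF_{n-1}=h_n\quad(1\le n\le N),\qquad F_N\in\mathcal{V}.
\end{equation}
We also consider the homogeneous linear problem in which the source depends on $F$:
\begin{equation}\label{gbvp}
F_n-wF_{n-1}=-\sum_yg(n,y)F_n[y]\,p_y\quad(1\le n\le N),\qquad F_N\in\mathcal{V}.
\end{equation}

\begin{lem}\label{generating}
$Z(g)=0$ if and only if \eqref{gbvp} has a non-zero solution.
\end{lem}

\begin{lem}\label{green}
Problem \eqref{bvp} has at most one solution. For $z=(n,y)\in A$ and $h_m=\mathbf{1}(m=n)p_y$, it has a solution $G^z$, and
\[
G_m^z[x]=\mathsf{K}_t(m,x;n,y),\qquad 1\le m\le N,\ x\in\mathbb{Z}_+.
\]
\end{lem}

\begin{lem}\label{zeros}
Two multi-affine polynomials on $\mathbb{C}^A$ that have the same zeros, and take the value $1$ at the origin, are equal.
\end{lem}

We deduce the theorem now and prove the three lemmas in the next subsection.

\begin{proof}[Proof of Theorem \ref{main}]
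For $\xi\in\mathbb{C}^A$, extended by zero, put $F^\xi=\sum_{z\in A}\xi(z)G^z$. By Lemma \ref{green}, this is the unique solution of \eqref{bvp} with $h_n=\sum_y\xi(n,y)p_y$. The source in \eqref{gbvp} has this form, so every solution of \eqref{gbvp} is some $F^\xi$.

The $p_y$ are linearly independent. Hence $F^\xi\ne0$ if and only if $\xi\ne0$, and $F^\xi$ solves \eqref{gbvp} if and only if, for every $z=(n,y)\in A$,
\[
\xi(z)=-g(z)F_n^\xi[y]=-g(z)\sum_{z'\in A}\mathsf{K}_t(z,z')\xi(z').
\]
Thus \eqref{gbvp} has a non-zero solution exactly when $Q(g)=0$. By Lemma \ref{generating}, $Z$ and $Q$ have the same zeros, and Lemma \ref{zeros} gives $Z=Q$.
\end{proof}

\subsection{The generating function and the correlation kernel}

\begin{proof}[Proof of Lemma \ref{generating}]
For entire $F$ put $\Gamma_nF=F+\sum_yg(n,y)F[y]p_y$. By Lemma \ref{newton}(a),
\[
(\Gamma_nF)[x]=(1+g(n,x))F[x].
\]
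Starting from $\mathbf{F}_N=\mathbf{E}_t$, define vectors $\mathbf{v}_n\in\mathbb{C}^N$ and entire functions $\mathbf{F}_{n-1}$, for $n=N,\dots,1$, by division by $w$ with remainder:
\begin{equation}\label{division}
\Gamma_n\mathbf{F}_n=\mathbf{v}_n+w\mathbf{F}_{n-1}.
\end{equation}
We claim that for $y\in\mathbb{W}^{n-1}$ (the empty row if $n=1$),
\begin{multline}\label{peel}
\sum_{x\succ y}\prod_{i=1}^n(1+g(n,x_i))\,\det\big(\mathbf{F}_n[x_1],\dots,\mathbf{F}_n[x_n],\mathbf{v}_{n+1},\dots,\mathbf{v}_N\big)\\
=\prod_{i=1}^{n-1}\lambda(y_i)\,\det\big(\mathbf{F}_{n-1}[y_1],\dots,\mathbf{F}_{n-1}[y_{n-1}],\mathbf{v}_n,\dots,\mathbf{v}_N\big).
\end{multline}
The variables $x_i$ range independently over $y_{i-1}<x_i\le y_i$, where $y_0=-1$ and $y_n=\infty$. By multilinearity, the left side is a single determinant whose $i$-th column, for $i\le n$, is the sum of $(\Gamma_n\mathbf{F}_n)[x]$ over the $i$-th range. Replace these $n$ columns by their cumulative sums. By Lemma \ref{newton}(c), they become $\mathbf{v}_n+\lambda(y_i)\mathbf{F}_{n-1}[y_i]$ for $i<n$, and $\mathbf{v}_n$ for $i=n$. Subtracting the $n$-th column from the earlier ones proves \eqref{peel}.

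Now write $Z(g)$ as a sum over $\GT_N$ using \eqref{lawformula}. This sum converges absolutely, being the expectation of a bounded function. Sum over $x^N,x^{N-1},\dots,x^1$ in turn by \eqref{peel}. At each step the factors $\lambda(y_i)$ cancel the weights of the next level in \eqref{lawformula}, and we obtain
\[
Z(g)=c\,\det(\mathbf{v}_1,\dots,\mathbf{v}_N).
\]

Finally, \eqref{gbvp} says that $\Gamma_nF_n=wF_{n-1}$ for all $n$, and that $F_N=a\mathbf{F}_N$ for some row vector $a\in\mathbb{C}^N$. If $F_n=a\mathbf{F}_n$, then by \eqref{division} the $n$-th equation holds exactly when $a\mathbf{v}_n=0$ and $F_{n-1}=a\mathbf{F}_{n-1}$. By downward induction, the solutions of \eqref{gbvp} are the sequences $(a\mathbf{F}_n)_{n=0}^N$ with $a\mathbf{v}_1=\dots=a\mathbf{v}_N=0$. Such a sequence is non-zero exactly when $a\ne0$. So a non-zero solution exists if and only if $\det(\mathbf{v}_1,\dots,\mathbf{v}_N)=0$.
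\end{proof}

\begin{proof}[Proof of Lemma \ref{green}]
If all the $h_n$ vanish, then $F_N=w^NF_0$ has a zero of order at least $N$ at the origin. The only such element of $\mathcal{V}$ is $0$, so all the $F_n$ vanish. This proves uniqueness.

For $z=(n,y)$, let $T$ be the Taylor polynomial of $e^{tw}p_y(w)$ at $0$ consisting of the terms of degree less than $n$. Set
\begin{equation}\label{G}
G_m^z(w)=w^{m-n}\Big(e^{-tw}T(w)-\mathbf{1}(m<n)\,p_y(w)\Big),\qquad 0\le m\le N.
\end{equation}
These functions are entire, because $e^{-tw}T-p_y=O(w^n)$ at the origin. Directly from \eqref{G},
\[
G_m^z-wG_{m-1}^z=\mathbf{1}(m=n)p_y,\qquad G_N^z=e^{-tw}w^{N-n}T\in\mathcal{V},
\]
so $G^z$ is the solution. By Cauchy's formula,
\[
T(w)=\frac{1}{2\pi\ii}\oint_{\mathsf{C}_0}e^{tu}p_y(u)\sum_{j=0}^{n-1}\frac{w^j}{u^{j+1}}\,du=\frac{1}{2\pi\ii}\oint_{\mathsf{C}_0}e^{tu}p_y(u)\frac{w^n-u^n}{u^n(w-u)}\,du.
\]
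Inserting this and \eqref{G} into the definition of $G_m^z[x]$ gives exactly the two terms of $\mathsf{K}_t(m,x;n,y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{zeros}]
An affine function of one complex variable is determined by its zero set together with one non-zero value. So if the two polynomials have a common non-zero value at a point, they agree on every complex line through that point parallel to a coordinate axis. Choose a polydisc about the origin on which neither vanishes. Each of its points can be reached from the origin, within the polydisc, by changing one coordinate at a time. The polynomials therefore agree on the polydisc, and hence everywhere.
\end{proof}

\end{document}
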